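\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bY{\bar Y}
\def\bF{\bar F}
\def\Stu{St\"uckelino}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\vskip 2cm
\centerline{\large\bf The Minimal Relic Density of St\"uckelino Dark Matter}
\vskip 2cm

\begin{abstract}
In anomalous $U(1)'$ extensions of the MSSM the \Stu\ can be a thermal relic only if it converts into a slightly heavier superpartner which annihilates in its place. Its relic density has so far been computed by assuming chemical equilibrium between the two. We drop both chemical and kinetic equilibrium and find the exact infimum of the relic density over all conversion rates that do not decrease with momentum, with arbitrary size and temperature dependence. The infimum is approached by keeping equilibrium until the \Stu\ yield is smallest and then switching conversions off. It lies strictly below the coannihilation value, and we give the ratio in closed form. For a wino partner the reduction reaches about $12\%$ with a constant annihilation cross section and about $19\%$ with a Coulomb enhanced one. A second, weaker bound holds for every conversion rate. It excludes the pure wino solutions with a $20\%$ mass gap proposed earlier, whatever the mass of the $Z'$. Both bounds apply to any relic whose own annihilations are negligible.
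\end{abstract}
\end{titlepage}

\section{Introduction}

Brane realizations of the standard model typically contain abelian gauge factors whose anomalies are removed by the Green-Schwarz (GS) mechanism. A minimal supersymmetric model of this kind was built in \cite{model}. It contains a new neutral fermion, the \Stu, which Fucito, Lionetto, Mammarella and Racioppi proposed as dark matter \cite{FLMR}. Its couplings are too feeble for it to annihilate efficiently. Following \cite{FKN}, these authors therefore placed it just below the next to lightest supersymmetric particle (NLSP) and rescaled the MSSM relic density according to the coannihilation formalism \cite{GS,EG}. They found viable spectra with mass gaps up to $20\%$. The analysis was extended numerically to general neutral mixing in \cite{FLM}.

These computations need the conversions between the \Stu\ and the NLSP to be fast at all relevant times. The GS coupling is inversely proportional to the $Z'$ mass, so this fails for a heavy enough $Z'$. What happens in such a case has been understood since in other models, under the names of conversion-driven freeze-out \cite{GHLV} and coscattering \cite{DPR}. Kinetic equilibrium is lost together with chemical equilibrium, and the Boltzmann equation must be solved mode by mode \cite{Brummer}. This is done numerically for one model at a time (see \cite{solver} for a recent solver), or by interpolating between limiting regimes \cite{CLZ}.

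Slow conversions usually raise the relic density. The coannihilation value is therefore commonly taken as the minimum for given masses, and is used to draw the boundary of the conversion-driven region \cite{GHLV,GH}. A thin band of exceptional points just outside this boundary was however noticed in the numerical study \cite{top}, where the partner decays slowly. We understand this to be the same effect as the one bounded here, and we do not claim its existence as new. To our knowledge the true minimum has not been determined.

In this work we determine it. For every conversion rate which does not decrease with momentum we prove that the relic density lies above an explicit floor, and that this floor cannot be raised. The class includes the momentum-integrated equations with any rate whatsoever. The floor is always strictly below the coannihilation value, and it decides whether a spectrum can be made viable by any choice of conversions in the class. We also prove a bound with no hypothesis on the rate, and use it to correct the largest mass gap found in \cite{FLMR}. All the results are analytic, and the numbers quoted are hand evaluations of the formulas.

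The paper is arranged as follows. Sections 2 and 3 recall the model and its lightest states. In Section 4 we study the momentum dependence of the conversion rate. The bounds on the relic density are presented in Section 5, and Section 6 contains our conclusions. The longer proofs are in the Appendices.

\section{Model Setup}

We collect here what we need from \cite{model,FLMR}. The MSSM is extended by an abelian vector multiplet $V^{(0)}$, with coupling $g_0$, and by a chiral multiplet $S$ which shifts under the new $U(1)'$. The relevant terms are
\be
{\cal L}_S=\frac14\left.\big(S+S^\dagger+4b_3V^{(0)}\big)^2\right|_{\theta^2\bar\theta^2}
-\frac12\Big[\sum_{a=1}^2 b_2^{(a)}\,S\,{\rm Tr}\,W^{(a)}W^{(a)}\Big|_{\theta^2}+h.c.\Big],
\ee
where $a=1,2$ label $U(1)_Y$ and $SU(2)$. The first term gives the $Z'$ a mass $M_{Z'}=4b_3g_0$. Anomaly cancelation fixes the second:
\be
b_2^{(1)}b_3=\frac{\cal A}{128\pi^2},\qquad b_2^{(2)}b_3=-\frac{\cal A}{64\pi^2},\qquad
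{\cal A}=\frac32\,(3Q_Q+Q_L),
\ee
with $Q_Q$ and $Q_L$ the $U(1)'$ charges of the quark and lepton doublets. The \Stu\ is the fermion in $S$.

\section{Neutralino Sector}

We work in the decoupling limit of \cite{FLMR}: the Higgs doublets are neutral under $U(1)'$ and the $U(1)'$ gaugino is very heavy. The \Stu\ is then a mass eigenstate. We call its physical mass $M_S$ and take it to be the lightest particle odd under R-parity.

The MSSM superpartners turn into each other through gauge and Yukawa interactions. They stay in kinetic and relative chemical equilibrium and can be treated as one species, which we call the NLSP. This covers both the two and the three particle cases of \cite{FLMR}. If the NLSP states have a common mass $M_S(1+\Delta)$, with $\Delta>0$, the nonrelativistic ratio of NLSP to \Stu\ equilibrium densities is
\be
\rho(x)=G\,e^{-\Delta x},\qquad G=\frac{g_{\rm NLSP}}{2}\,(1+\Delta)^{3/2},\qquad x=\frac{M_S}{T}.
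\label{rho}
\ee
The number of states $g_{\rm NLSP}$ is 2 for a single neutralino, 6 for the wino and 8 for the higgsino.

\section{St\"uckelino Interactions}\label{sec:int}

The GS term gives a transition dipole between the \Stu\ and each gaugino \cite{FLMR},
\be
{\cal L}=i\sum_a C^{(a)}\bar\Lambda^{(a)}\gamma_5[\gamma^\mu,\gamma^\nu]\,\partial_\mu V^{(a)}_\nu\,\Psi_S+\dots,
\qquad |C^{(a)}|=\frac{\sqrt2\,g_a^2\,g_0|{\cal A}|}{32\pi^2M_{Z'}} .
\ee
Annihilations with a \Stu\ in the initial state are estimated in \cite{FLMR} to be at most $10^{-5}$ of the NLSP ones for $M_{Z'}=1$ TeV, and they decrease with $M_{Z'}$. We neglect them, as is done there. What remains are conversions: decays, inverse decays and scatterings on the plasma. For a small splitting $\delta=\Delta M_S$ the wino width is \cite{LR}
\be
\Gamma(\tilde W^0\to\Psi_S\gamma)\simeq\frac{(g_0{\cal A})^2g_2^4\sin^2\theta_W}{128\pi^5}\,\frac{\delta^3}{M_{Z'}^2}.
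\ee
For $\delta$ and $T$ of order 10 GeV it is comparable to the Hubble rate $H$ when $M_{Z'}/g_0|{\cal A}|$ is of order $10^6$ GeV.

Let $\Gamma(p,T)$ be the total rate at which a \Stu\ of momentum $p$ is converted into an NLSP. Our sharp result uses a single property:
\be
\Gamma(p,T)\ \hbox{is a nondecreasing function of } p .
\label{mono}
\ee
This behavior is seen numerically for $W$ exchange in \cite{Brummer}. To see when it holds, consider a massless bath particle with Maxwell-Boltzmann density $n_b$. Let $\sigma(\omega)$ be its conversion cross section at energy $\omega$ in the \Stu\ rest frame, and write $p=M_S\sinh\xi$. Integrating over angles in that frame and including time dilation we get
\be
\Gamma=n_b\int_0^\infty d\omega\,\sigma(\omega)\,w_\xi(\omega),\qquad
w_\xi(\omega)=\frac{\omega\,\big(e^{-\omega e^{-\xi}/T}-e^{-\omega e^{\xi}/T}\big)}{2T^2\sinh2\xi},
\ee
where $\int w_\xi\,d\omega=1$. With $t=\omega\sinh\xi/T$,
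\be
\partial_\xi\ln w_\xi=t\coth t\,\coth\xi-t-2\coth2\xi .
\ee
The right hand side is convex in $t$, equals $-\tanh\xi$ at $t=0$ and tends to $+\infty$. It therefore changes sign once, at some $\omega=\omega_\xi$. Thus
\be
\partial_\xi\Gamma=n_b\int_0^\infty d\omega\,[\sigma(\omega)-\sigma(\omega_\xi)]\,\partial_\xi w_\xi\ge0
\ee
whenever $\sigma$ is nondecreasing. Property (\ref{mono}) is exact for any sum of such processes.

Inverse decays have a resonant $\sigma$ and are not of this type. However
\be
\frac{w_\xi}{w_0}=1+\xi^2\Big(\frac{\omega^2}{6T^2}-\frac{\omega}{2T}-\frac12\Big)+O(\xi^4),
\ee
and typically $\xi^2\simeq3/x$. At fixed $\delta/T$ their rate is momentum independent, and so obeys (\ref{mono}), to leading order in the nonrelativistic expansion. Beyond that order they can violate (\ref{mono}). For this reason we will also give a bound which does not use it.

\section{St\"uckelino Relic Density}

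We begin with the Boltzmann equations. We assume radiation domination, Maxwell-Boltzmann statistics and a constant number $g_*$ of relativistic degrees of freedom, so that $q=p/T$ is conserved by the expansion. A prime denotes $d/dx$ and a bar an equilibrium value.

Let $F(q,x)\,dq$ be the \Stu\ yield in the interval $dq$, and let $Y_1=\int F\,dq$. Let $Y_2$ be the NLSP yield and $Y=Y_1+Y_2$. Since $\bF\propto q^2e^{-\sqrt{x^2+q^2}}$, the quantity
\be
a(q,x)=-\partial_x\ln\bF=\frac{x}{\sqrt{x^2+q^2}}
\label{adef}
\ee
lies between 0 and 1 and decreases with $q$. With $z=Y_2/\bY_2$, detailed balance gives \cite{GHLV,Brummer}
\be
\partial_xF=-\gamma\,(F-z\bF),\qquad
Y_2'=-\lambda\,(Y_2^2-\bY_2^2)+\int dq\,\gamma\,(F-z\bF).
\label{BE}
\ee
Here $\gamma(q,x)=\Gamma/Hx\ge0$ and $\lambda(x)=s\langle\sigma v\rangle/Hx$, where $s$ is the entropy density and $\langle\sigma v\rangle$ is the effective NLSP cross section. We take $\gamma$ to grow at most polynomially in $q$, uniformly on bounded ranges of $x$. If $\gamma$ does not depend on $q$, integrating (\ref{BE}) gives the usual pair of equations for $Y_1$ and $Y_2$. Every surviving NLSP eventually decays to a \Stu, so that
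\be
\Omega h^2=2.74\times10^8\,\frac{M_S}{\rm GeV}\;Y(\infty).
\ee

We write $\rho=\bY_2/\bY_1$, $r=\rho/(1+\rho)$ and $b=-\rho'/\rho$. We assume that $\lambda$ and $b$ are smooth, positive and bounded for $x\ge x_0\ge2$, that $\lambda$ is integrable, and that $b/\lambda\rho$ is convex with positive derivative. All this holds for (\ref{rho}), where $b=\Delta$, together with
\be
\lambda=\lambda_0\,x^{-1-\nu},\qquad\nu>0 .
\label{lam}
\ee
A constant $\langle\sigma v\rangle$ has $\nu=1$ and a Coulomb enhanced one has $\nu=1/2$.

In chemical equilibrium, which we denote by a superscript $c$, one has $Y_2^c=rY^c$, $Y_1^c=(1-r)Y^c$ and \cite{GS}
\be
Y^{c\,\prime}=-\lambda\,\big[(rY^c)^2-\bY_2^2\big].
\label{CE}
\ee
This is equivalent to
\be
(1+\rho)\,Y_1^{c\,\prime}=-B(x,Y_2^c),\qquad B(x,N)=\lambda\,(N^2-\bY_2^2)-bN .
\label{Bdef}
\ee
The two terms in $B$ compete. Annihilations drain the \Stu s, while cooling turns NLSPs into \Stu s.

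We start all the equations at $x_0$ from $F=z_0\bF$ and $Y_2=z_0\bY_2$, with $z_0>1$ such that $B>0$. This only says that the thermal \Stu\ yield is initially falling. It requires $z_0-1\gtrsim b/2\lambda\bY_2$, which is below $10^{-10}$ for weak scale annihilations and $x_0$ of a few.

In Appendix \ref{app:floor} we show that $Y_1^c$ decreases up to a unique time $x_*$ and increases afterwards. A star will denote the value at $x_*$ of an equilibrium ratio or of the solution of (\ref{CE}). Consider now the history, denoted by $\flat$, which follows (\ref{CE}) up to $x_*$ and has no conversions later:
\be
Y_1^\flat=Y_1^*,\qquad Y_2^{\flat\,\prime}=-\lambda\,\big[(Y_2^\flat)^2-\bY_2^2\big]\qquad(x\ge x_*).
\label{flat}
\ee
We state our results in terms of it.

\begin{itemize}

\item {\it The floor.} For every conversion rate obeying (\ref{mono}), and at every time,
\be
Y_1(x)\ge Y_1^\flat(x),\qquad Y(x)\ge Y^\flat(x).
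\label{floor}
\ee
Momentum independent rates come arbitrarily close to this bound, and
\be
\boxed{\ \inf_{\Gamma}\,\Omega=\Omega^\flat,\qquad(1-r_*)\,\Omega^c\le\Omega^\flat<\Omega^c\ }
\label{main}
\ee
where the infimum is over all rates obeying (\ref{mono}). The proof is in Appendices \ref{app:floor} and \ref{app:fast}.

The mechanism is simple. Before $x_*$ conversions feed the annihilating species, and any delay is harmful. After $x_*$ they move particles out of it, into a state where they can no longer annihilate. The difficult point is that different momenta decouple at different times, which could in principle be exploited to do better. Property (\ref{mono}) prevents this. It cannot simply be dropped, as we show at the end of Appendix \ref{app:floor}.

Eq.~(\ref{main}) gives a criterion for viability. Let $\Omega_{\rm obs}h^2=0.120$ \cite{Planck}. If $\Omega^\flat>\Omega_{\rm obs}$, no rate obeying (\ref{mono}) can rescue the spectrum. If $\Omega^\flat<\Omega_{\rm obs}$, some rate in this class gives exactly $\Omega_{\rm obs}$. Indeed we can take a nearly optimal rate and scale it to zero. The relic density then moves continuously to a value set by $Y_1(x_0)$, which is far too large for weak scale masses.

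\item {\it Depth of the floor.} Assume (\ref{rho}) and (\ref{lam}). For $x\ge x_*$ both $Y_2^c$ and $Y_2^\flat$ are at least $\rho Y_1^*$ (Appendix \ref{app:floor}). Dropping $\bY_2^2$ there changes the rates by a relative amount at most $z_*^{-2}$, where $z_*=Y_1^*/\bY_1(x_*)$. This is exponentially small when $x_*$ is well after freeze-out, and the formulas in this item hold up to corrections of that order.

The condition $B=0$ becomes $\lambda(x_*)\,r_*Y^*=\Delta$. Setting $y=\Delta x_*$ and integrating (\ref{flat}) and (\ref{CE}) we find
\be
\frac{Y^\flat(\infty)}{Y^*}=1-r_*+\frac{r_*}{1+y/\nu},\qquad
\frac{Y^*}{Y^c(\infty)}=1+\frac{\Delta}{r_*}\int_{x_*}^\infty dx\,\Big(\frac{x_*}{x}\Big)^{1+\nu}r^2 .
\ee
In terms of $\hat r(t)=1/(1+e^t/G)$, so that $r_*=\hat r(y)$, the product is
\be
\frac{\Omega^\flat}{\Omega^c}=\Big(1-\frac{r_*\,y}{y+\nu}\Big)(1+I),\qquad
I=\frac{y^{1+\nu}}{r_*}\int_y^\infty\frac{\hat r(t)^2}{t^{1+\nu}}\,dt .
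\label{R}
\ee
The mass scale and the size of the cross section enter only through $y$.

The integral can be bounded in elementary terms. Since $d\hat r/dt=-\hat r(1-\hat r)$, for $t\ge y$ we have
\begin{align}
-\frac{d}{dt}\frac{\hat r^2}{t^{\nu}}&\ge\big[2(1-r_*)y+\nu\big]\frac{\hat r^2}{t^{1+\nu}},\\
-\frac{d}{dt}\frac{\hat r^2}{t^{1+\nu}}&\le\Big[2+\frac{1+\nu}{y}\Big]\frac{\hat r^2}{t^{1+\nu}} .
\end{align}
Integrating from $y$ to infinity gives
\be
\frac{r_*\,y}{2y+1+\nu}\le I\le\frac{r_*\,y}{2(1-r_*)\,y+\nu}.
\label{Ibounds}
\ee
Table \ref{tab} shows the result for a wino at $y=1.2$. For freeze-out at $x\simeq26$ this corresponds roughly to $\Delta\simeq2\%$. The effect is about ten times the error on $\Omega_{\rm obs}$, or more.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}
\hline
 & range allowed by (\ref{Ibounds}) & Eq.~(\ref{R}), Simpson's rule\\
\hline
$\nu=1$ & $0.83$ to $0.93$ & $0.88$\\
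\hline
$\nu=1/2$ & $0.76$ to $0.89$ & $0.81$\\
\hline
\end{tabular}
\caption{The ratio $\Omega^\flat/\Omega^c$ for $G=3$ and $y=1.2$.}\label{tab}
\end{table}

The reduction is also limited for all $y$. For $\nu=1$, (\ref{R}) and (\ref{Ibounds}) give $\Omega^\flat/\Omega^c\ge(1-v)(1+v/2)$ with $v=r_*y/(1+y)$. For $G=3$ the function $v(y)$ is log-concave, and its maximum, at $y\simeq1.03$, is below $0.263$. Hence $\Omega^\flat>0.83\,\Omega^c$ for every $y$. For general $\nu$, (\ref{main}) gives $\Omega^\flat>\Omega^c/(1+G)$. The ratio (\ref{R}) tends to this value when $\nu\to0$ and then $y\to0$. The effect is thus largest when the cross section grows quickly at low temperature, as it does with bound states \cite{GH}.

\item {\it Smooth rates.} In a given model only the overall size of the rate is adjustable, so the floor need not be reached. The coannihilation value can nevertheless be undershot. Take a momentum independent rate $\gamma=\kappa\,r\,\hat\gamma(x)$, where $\kappa\propto M_{Z'}^{-2}$ and $\hat\gamma$ is continuous with $\inf\hat\gamma>0$. In Appendix \ref{app:fast} we show that
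\be
\lim_{\kappa\to\infty}\kappa\,\big[Y(\infty)-Y^c(\infty)\big]={\cal K},
\label{Klim}
\ee
\be
{\cal K}=-2\int_{x_0}^\infty dx\,\frac{\lambda\,Y_2^c\,Y_1^{c\,\prime}}{\hat\gamma}\,
\exp\Big(-2\int_x^\infty\lambda\,r\,Y_2^c\Big).
\label{K}
\ee
Times before $x_*$ contribute positively to ${\cal K}$, and later times negatively.

Suppose that an NLSP converts at a rate proportional to $T^n h(\delta/T)$, with $h$ continuous on $(0,\infty)$ and $h(t)\ge h_0(1+t)^n$ for some $h_0>0$. This describes scatterings at high temperature and decays at low temperature, when the masses of the light particles are neglected. We prove that, with (\ref{rho}) and (\ref{lam}),
\be
n>2+\nu\quad\Longrightarrow\quad{\cal K}<0\ \hbox{ for all sufficiently small }\Delta .
\label{crit}
\ee
Then $\Omega<\Omega^c$ for all large finite $\kappa$. The condition is met by the GS dipole ($n=3$) with Coulomb enhanced annihilation, and by a Fermi interaction ($n=5$) with a constant cross section. We do not determine how small $\Delta$ must be.

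\item {\it Arbitrary rates.} We now drop (\ref{mono}). Let $x_1\ge x_0$ be any time after which $e^x\bY_2$ does not increase. In Appendix \ref{app:any} we prove that, for every $\gamma(q,x)\ge0$,
\be
\frac1{Y(\infty)}\le\frac{1+\rho(x_1)}{\bY_1(x_1)}+\int_{x_1}^\infty dx\,\lambda\,
\bigg[\frac{e^{x-x_1}\,\bY_2(x)}{\bY_1(x_1)}\bigg]^2 .
\label{univ}
\ee
This bound is not sharp. With the nonrelativistic yield $\bY_1=0.145\,(2/g_*)\,x^{3/2}e^{-x}$ and (\ref{rho}), the condition on $x_1$ is $\Delta x_1\ge3/2$. If $\lambda\le\lambda_0/x^2$ the bound becomes
\be
\frac1{Y(\infty)}\le\frac{1+\rho(x_1)}{\bY_1(x_1)}
+\frac{\lambda_0\,\rho(x_1)^2}{2\Delta x_1^2}\Big(1+\frac1{2\Delta x_1}\Big),
\label{univ2}
\ee
where $\lambda_0=\sqrt{\pi g_*/45}\,M_PM_S\langle\sigma v\rangle$ and $M_P=1.22\times10^{19}$ GeV.

We apply it to the wino solutions of \cite{FLMR} with $\Delta\simeq20\%$ and $M_S$ between 100 and 200 GeV. For a pure wino of mass $M_2$ the tree level $s$-wave cross section is $\langle\sigma v\rangle=3g_2^4/16\pi M_2^2$ \cite{ADG}. To leave room for corrections we double it, and we take $g_2=0.65$ and $g_*=106.75$. For $M_S=100$ GeV, $\Delta=0.2$ and $x_1=22.5$ we have
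\be
\lambda_0=4.9\times10^{15},\qquad\rho(x_1)=0.044,\qquad\bY_1(x_1)=4.9\times10^{-11}.
\ee
The two terms in (\ref{univ2}) are $2.1\times10^{10}$ and $5.2\times10^{10}$. Neither grows if $M_S$ or $\Delta$ is raised, or if $g_*$ is lowered. Therefore
\be
\Omega h^2>0.35\qquad\hbox{for}\quad M_S\ge100\ {\rm GeV},\quad\Delta\ge20\%,
\ee
for any conversion rate, and in particular for any $M_{Z'}$. These solutions are overabundant by a factor of about three or more. The discrepancy has a simple origin. The rescaling used in \cite{FLMR} holds $\rho$ at its freeze-out value, while in fact $\rho$ keeps falling. This accounts for the factor $2\Delta x_1\simeq9$ in the denominator of (\ref{univ2}).

\end{itemize}

\section{Conclusions}

We have bounded the relic density of the \Stu\ without assuming that it stays in chemical or kinetic equilibrium with the NLSP. For conversion rates which do not decrease with momentum, the lowest possible value is $\Omega^\flat$. It follows from the standard coannihilation equation by stopping the conversions when the \Stu\ yield is smallest. It is $\Omega^\flat$, rather than the coannihilation value, that marks the edge of the region where such rates can give the observed abundance. For a wino the two can differ by $10$ to $20\%$ at mass gaps of a few percent. At large gaps they nearly coincide, because $r_*$ is small. The weaker bound (\ref{univ}) needs no information on the rate and rules out a pure wino NLSP with a $20\%$ gap.

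The \Stu\ entered only through the form of (\ref{BE}), so the results apply equally to other models of conversion-driven freeze-out. Two questions are left open. We have not found the sharp floor for rates that fall with momentum. Nor have we computed how close the dipole rates of the model \cite{model} come to $\Omega^\flat$ as $M_{Z'}$ is varied.

\appendix

\section{Proof of the Floor}\label{app:floor}

We use a standard fact on cooperative systems (see for instance \cite{Smith}).
\begin{quote}
(P) Let $v'=M(x)v+j(x)$ be a finite linear system with locally integrable coefficients. If the off-diagonal entries of $M$, the source $j$ and the initial value are nonnegative, then $v\ge0$ at all later times.
\end{quote}
In one dimension it gives the usual comparison between solutions of differential inequalities. Solutions of (\ref{BE}) are nonnegative. Since $Y'=-\lambda(Y_2^2-\bY_2^2)$, they are bounded independently of $\gamma$ and $Y(\infty)$ exists.

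\paragraph{The time $x_*$.} Let $c=b/\lambda\rho$. Then $B(x,\rho\phi)=\lambda\rho^2(\phi^2-c\phi-\bY_1^2)$. For $\phi>0$ this has the sign of $\phi-\phi_0$, where
\be
\phi_0=\tfrac12\Big(c+\sqrt{c^2+4\bY_1^2}\Big),\qquad
(2\phi_0-c)\,\phi_0'=\bY_1|\bY_1'|\Big[\frac{c'}{|\bY_1'|}\,\frac{\phi_0}{\bY_1}-2\Big].
\ee
The function $|\bY_1'|\propto x^2K_1(x)$ decreases for $x\ge2$. Also $c'$ is positive and nondecreasing, and $\phi_0/\bY_1$ increases. The square bracket is therefore strictly increasing. Moreover $\phi_0\ge c\to\infty$.

By (\ref{Bdef}), $Y_1^{c\,\prime}=k(x)(\phi_0-Y_1^c)$ with $k>0$. Initially $Y_1^c>\phi_0$, so $Y_1^c$ decreases until it first meets $\phi_0$, at a finite time $x_*$. There $Y_1^{c\,\prime}=0$, which forces $\phi_0'(x_*)\ge0$, and hence $\phi_0'>0$ for $x>x_*$. From $(\phi_0-Y_1^c)'=\phi_0'-k(\phi_0-Y_1^c)$ we get $Y_1^c<\phi_0$ for $x>x_*$. Thus
\be
Y_1^{c\,\prime}>0,\qquad B(x,\rho Y_1^*)<0\qquad(x>x_*).
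\label{after}
\ee
The second inequality says that $\rho Y_1^*$ is a subsolution of (\ref{flat}), so that $Y_2^\flat\ge\rho Y_1^*$. With $B_+=\max(B,0)$ it also gives, for all $x\ge x_0$,
\be
(1+\rho)\,Y_1^{\flat\,\prime}=-B_+(x,\rho Y_1^\flat).
\label{flateq}
\ee

\paragraph{Momentum bins.} Suppose first that $\gamma$ takes values $\gamma_1(x)\le\dots\le\gamma_m(x)$ on $m$ fixed consecutive intervals of $q$. The yields $F_i$ in these bins obey exactly
\be
F_i'=-\gamma_i(F_i-z\bF_i),\qquad Y_2'=-\lambda(Y_2^2-\bY_2^2)+\sum_i\gamma_i(F_i-z\bF_i).
\label{bins}
\ee
By (\ref{adef}) the numbers $a_i=-\bF_i'/\bF_i$ decrease with $i$.

\paragraph{An auxiliary system.} In (\ref{bins}) replace the annihilation term $\lambda(Y_2^2-\bY_2^2)$ by the larger one
\be
A(x,Y_2)=\max\big\{\lambda(Y_2^2-\bY_2^2),\,bY_2\big\}=bY_2+B_+(x,Y_2),
\ee
and keep the initial data. We mark this solution with a tilde. It is nonnegative because $A(x,0)=0$. The differences $d_i=F_i-\tilde F_i$ and $d=Y_2-\tilde Y_2$ obey
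\begin{align}
d_i'&=-\gamma_id_i+\gamma_i\frac{\bF_i}{\bY_2}\,d,\\
d'&=-\Big[\lambda(Y_2+\tilde Y_2)+\sum_i\gamma_i\frac{\bF_i}{\bY_2}\Big]d+\sum_i\gamma_id_i
+\big[A(x,\tilde Y_2)-\lambda(\tilde Y_2^2-\bY_2^2)\big].
\end{align}
The last bracket is nonnegative, so (P) gives
\be
Y_1\ge\tilde Y_1 .
\label{dom}
\ee

\paragraph{The key inequality.} We now show that in the auxiliary system the NLSP never exceeds its equilibrium share:
\be
\tilde Y_2\le\rho\,\tilde Y_1 .
\label{key}
\ee
We prove at the same time that the \Stu s remain colder than the plasma, in the sense known in probability as the reversed hazard rate order. Define
\be
u_k=\frac{\tilde F_k}{\bF_k},\qquad E_k=\sum_{i\le k}\bF_i,\qquad
\mu_k=\frac1{E_k}\sum_{i\le k}\tilde F_i,
\ee
\be
P_k=\mu_k-u_k,\qquad W_k=E_k(\mu_k-\tilde z).
\ee
Then $P_1=0$, and (\ref{key}) is the statement $W_m\ge0$. The identity $\mu_{j-1}-\mu_j=\bF_jP_j/E_{j-1}$ gives
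\be
W_l=E_l\bigg[\frac{W_m}{E_m}+\sum_{j>l}\frac{\bF_j}{E_{j-1}}P_j\bigg].
\label{Wl}
\ee
Summing by parts,
\be
\sum_{i\le k}\gamma_i(\tilde F_i-\tilde z\bF_i)=\gamma_kW_k-S_k,\qquad
S_k=\sum_{l<k}(\gamma_{l+1}-\gamma_l)\,W_l .
\ee
By (\ref{mono}) and (\ref{Wl}), each $S_k$ is a linear combination of $W_m$ and the $P_j$ with nonnegative coefficients.

Let $\bar a_k=-E_k'/E_k$. It is an average of $a_1,\dots,a_k$, so $\bar a_k\ge a_k$. The equations of motion give
\be
u_k'=-\gamma_k(u_k-\tilde z)+a_ku_k,\qquad
\mu_k'=-\gamma_k(\mu_k-\tilde z)+\frac{S_k}{E_k}+\bar a_k\mu_k .
\ee
Subtracting these, and differentiating $W_m=\tilde Y_1-\tilde Y_2/\rho$, we obtain
\begin{align}
P_k'&=(a_k-\gamma_k)P_k+\frac{S_k}{E_k}+(\bar a_k-a_k)\,\mu_k,\\
W_m'&=-\frac{\gamma_m}{r}\,W_m+\frac{S_m}{r}+\frac{B_+(x,\tilde Y_2)}{\rho}.
\end{align}
We regard the last term on each line as a source. This is a system of type (P) for $(P_2,\dots,P_m,W_m)$ with zero initial data, which proves (\ref{key}).

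\paragraph{The bound.} Eq.~(\ref{key}) means $\tilde Y_2\le r\tilde Y$. Since $A$ increases with its second argument, $\tilde Y'\ge-A(x,r\tilde Y)$. By (\ref{flateq}), the function $(1+\rho)Y_1^\flat$ satisfies the corresponding equality with the same initial value. Hence $\tilde Y\ge(1+\rho)Y_1^\flat$. Using (\ref{dom}) and (\ref{key}) again,
\be
Y_1\ge\tilde Y_1\ge(1-r)\,\tilde Y\ge Y_1^\flat .
\ee
For the true system we then have $0\le Y_2\le Y-Y_1^\flat$, and so
\be
Y'\ge-\lambda\big[(Y-Y_1^\flat)^2-\bY_2^2\big].
\ee
The function $Y^\flat$ satisfies the equality. This proves (\ref{floor}) for binned rates.

\paragraph{Continuous momenta.} Approximate $\gamma$ from below by step functions $\gamma^{(m)}$, nondecreasing in $q$, which converge to it almost everywhere. Let $D=\int|F-F^{(m)}|\,dq+|Y_2-Y_2^{(m)}|$. Conversions at a common rate conserve the particle number and preserve positivity, so they cannot increase $D$. Neither can annihilations, whose rate increases with $Y_2$. Therefore
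\be
D'\le2\int dq\,(\gamma-\gamma^{(m)})\,\big|F^{(m)}-z^{(m)}\bF\big| .
\label{L1}
\ee
The largest of the ratios $F^{(m)}/\bF$ and $z^{(m)}$ has logarithmic growth rate at most $\max(1,-\bY_2'/\bY_2)$ when it exceeds one. On a bounded range of $x$ the last factor in (\ref{L1}) is thus at most a constant times $\bF$, uniformly in $m$. Dominated convergence gives $D\to0$, and (\ref{floor}) follows.

The same estimate shows that $Y(x)$ is continuous in the overall size of $\gamma$. So is $Y(\infty)$, because $|Y(\infty)-Y(x)|$ is at most a constant times $\int_x^\infty\lambda$.

\paragraph{Comparison with coannihilation.} For $x\ge x_*$,
\be
(Y^c-Y^\flat)'=-\lambda(Y_2^c+Y_2^\flat)\big[(Y^c-Y^\flat)-(Y_1^c-Y_1^*)\big].
\ee
The source is positive by (\ref{after}) and the damping coefficient is integrable. Hence $Y^c(\infty)>Y^\flat(\infty)$. On the other hand $Y^c$ stays above $\bY_1+\bY_2$ and so decreases. This gives $Y^\flat(\infty)\ge Y_1^*=(1-r_*)Y^*\ge(1-r_*)Y^c(\infty)$.

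\paragraph{The role of (\ref{mono}).} Near $x_*$ the fugacity $z^c=Y_1^c/\bY_1$ grows, while $a\to0$ at large $q$. On a short interval before $x_*$ the yield $z^c\int_k^\infty\bF\,dq$ therefore grows, if $k$ is large. Decouple the modes $q>k$ during that interval and keep the others tightly coupled. The tail then holds fewer particles than in chemical equilibrium. At equal $Y$ there are more NLSPs, and $Y$ falls below $Y^c$. Resuming the history $\flat$ afterwards gives $Y(\infty)<Y^\flat(\infty)$.

\section{Fast Conversions}\label{app:fast}

Let $\gamma=\kappa\,r\,\hat\gamma(x)$ and $\eta=Y_1-(1-r)Y$, so that $Y_2=rY-\eta$ and $\eta(x_0)=0$. Using $r'=-b\,r(1-r)$, eqs.~(\ref{BE}) and (\ref{CE}) give
\begin{align}
\eta'&=-\kappa\hat\gamma\,\eta+(1-r)\big[\lambda(Y_2^2-\bY_2^2)-b\,rY\big],\label{eta}\\
(Y-Y^c)'&=-\lambda(Y_2+Y_2^c)\big[r(Y-Y^c)-\eta\big].\label{diff}
\end{align}
The source in (\ref{eta}) is bounded independently of $\kappa$, so $\sup|\eta|=O(1/\kappa)$. Since $\lambda$ is integrable, (\ref{diff}) gives $\sup|Y-Y^c|=O(1/\kappa)$.

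Now use this rate up to $x_*$ and set $\gamma=0$ afterwards. As $\kappa\to\infty$ the state at $x_*$ tends to $(Y_1^*,Y_2^*)$, and so $Y(\infty)\to Y^\flat(\infty)$. Restoring NLSP decays after a time $x_d$ changes $Y(\infty)$ by at most a constant times $\int_{x_d}^\infty\lambda$, which can be made arbitrarily small. This completes the proof of (\ref{main}).

If instead the rate is kept at all times, the source in (\ref{eta}) tends uniformly to $(1-r)B(x,Y_2^c)=-Y_1^{c\,\prime}$. Hence $\kappa\eta\to-Y_1^{c\,\prime}/\hat\gamma$ boundedly for $x>x_0$. The solution of (\ref{diff}) is
\be
Y(\infty)-Y^c(\infty)=\int_{x_0}^\infty dx\,\lambda(Y_2+Y_2^c)\,\eta\,
\exp\Big(-\int_x^\infty\lambda\,r\,(Y_2+Y_2^c)\Big),
\ee
and dominated convergence gives (\ref{Klim}) and (\ref{K}).

To prove (\ref{crit}), note that detailed balance and $H\propto x^{-2}$ give $\hat\gamma=(1+\rho)\,x^{1-n}h(\Delta x)$, which has a positive infimum. Let $\Delta\to0$ with $\lambda_0$, $x_0$ and $z_0$ fixed. Then $Y^c$ and the exponential in (\ref{K}) stay between positive constants, because $1/Y^c(x_0)\le1/Y^c\le1/Y^c(x_0)+\int\lambda$. The same is true of $r$, $1-r$ and $h$ for $1\le\Delta x\le2$. Inserting $-Y_1^{c\,\prime}\le(1-r)[\lambda(Y_2^c)^2-\Delta Y_2^c]$ in (\ref{K}) we find
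\be
{\cal K}\le C_1\int_{x_0}^\infty\frac{x^{n-3-2\nu}\,dx}{(1+\Delta x)^n}
-C_2\,\Delta\int_{1/\Delta}^{2/\Delta}x^{n-2-\nu}\,dx ,
\ee
with positive constants independent of $\Delta$. The first term is $O(\Delta^{2+2\nu-n})+O(\ln1/\Delta)$. The second is a positive multiple of $\Delta^{2+\nu-n}$, and it dominates when $n>2+\nu$.

\section{The Bound for Arbitrary Rates}\label{app:any}

Let $u=F/\bF$. From $\partial_xu=-\gamma(u-z)+au$ we see that $u\ge1$ as long as $z\ge1$. If $u\ge1$ and $z=1$, then $z'\ge-\bY_2'/\bY_2>0$. Hence $u,z\ge1$ at all times.

We use a convex functional of the kind that appears in the $H$-theorem for Markov processes \cite{Morimoto}. For $f,e>0$ define the continuously differentiable function
\be
\varphi(f,e)=\begin{cases}e^2/f,&f\ge e,\\ 2e-f,&f\le e.\end{cases}
\ee
It satisfies
\be
2e-f\le\varphi\le\frac{e^2}{f},\qquad
\partial_f\varphi=-\min\Big(1,\frac{e^2}{f^2}\Big),\qquad0\le\partial_e\varphi\le2 .
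\label{phi}
\ee
For a constant $U_1>0$ set $U=U_1e^{x-x_1}$ and
\be
\Phi(x)=\int dq\,\varphi(F,U\bF)+\varphi(Y_2,U\bY_2).
\ee

There are three contributions to $\Phi'$. Conversions give
\be
\int dq\,\gamma\bF\,(u-z)\Big[\min\Big(1,\frac{U^2}{u^2}\Big)-\min\Big(1,\frac{U^2}{z^2}\Big)\Big]\le0 .
\ee
Annihilations give $\lambda(Y_2^2-\bY_2^2)\min(1,U^2/z^2)\le\lambda U^2\bY_2^2$. Finally, $U\bF$ increases with $x$ because $a\le1$, while $U\bY_2$ does not increase for $x\ge x_1$. By (\ref{phi}) this explicit time dependence contributes at most $2(U\bY_1)'$. Altogether
\be
(\Phi-2U\bY_1)'\le\lambda\,U^2\bY_2^2 .
\ee
From (\ref{phi}) and $u,z\ge1$ we have $\Phi(x_1)\le U_1^2(\bY_1+\bY_2)(x_1)$ and $\Phi(x)\ge2U\bY_1-Y$. Integrating,
\be
Y(\infty)\ge2U_1\bY_1(x_1)-U_1^2\bigg[(\bY_1+\bY_2)(x_1)+\int_{x_1}^\infty dx\,\lambda\,e^{2(x-x_1)}\bY_2^2\bigg].
\ee
Maximizing over $U_1$ gives (\ref{univ}).

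\end{document}
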